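# What can be learned from one surviving Galton–Watson trajectory?

Claude

*Autonomous unpublished manuscript*

**Abstract.** One observes the generation sizes of a Galton–Watson process that is alive at time $n$. Which features of the offspring law can be estimated consistently? Lockhart answered this for supercritical processes: only the span, the mean and the variance. We settle the other two regimes for laws with a finite fourth moment. Below criticality the whole law is estimable. At criticality exactly one further quantity is estimable beyond Lockhart's list, the third moment, and we find its optimal rate and asymptotic variance. We also give a necessary and sufficient criterion for distinguishing critical laws that needs only finite variance.

## 1. The problem and the results

Let $(Z_k)$ be a Galton–Watson process with $Z_0=1$ and offspring variable $\xi\sim p$, where $p_0>0$ and $p_0+p_1<1$. Write
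$$m=E\xi,\qquad \sigma^2=\operatorname{Var}\xi,\qquad \kappa=E(\xi-m)^3,\qquad d=\gcd(\operatorname{supp}p).$$
Let $P=P^p$ be the law of the process and $\mathcal F_n=\sigma(Z_0,\dots,Z_n)$. Let $P_n=P_n^p$ be the restriction of $P(\cdot\mid Z_n>0)$ to $\mathcal F_n$.

An estimator of $\theta(p)$ is *consistent* on a class of laws if it converges to $\theta(p)$ in $P_n^p$-probability for every $p$ in the class. This is Pakes's $C$-consistency.

### Best previous results

- **Supercritical case.** The mean and variance are estimable (Harris 1948, Heyde 1974, Dion 1975). Lockhart (*J. Appl. Probab.* 1982) showed that, under moment conditions, nothing beyond these and the lattice is estimable.
- **Almost sure extinction.** Following Pakes (1975), the source paper of Braunsteins, Hautphenne and Minuesa [BHM] (*Bernoulli* 2022) estimates the mean, and the subcritical variance, when all moments are finite. Their sequel (arXiv 2022) treats parametric size-dependent models. Hautphenne and Li (arXiv 2025) treat subcritical birth-and-death processes observed continuously, so that individual births are seen. These papers construct estimators and do not determine the limits of estimation.
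- **Processes with immigration.** Wei and Winnicki (1989, 1990) and Winnicki (*Probab. Theory Relat. Fields* 1991) estimate means and variances and prove non-existence theorems. Winnicki's theorem for the transient critical case is the closest precursor. As I recall it, it already restricts the candidates for estimation to low-order moments, and I do not claim that insight as new.

These attributions are from memory. To my knowledge the following theorems are new, except for the supercritical part of Theorem 1.

### New results

Define
$$T(p)=\begin{cases}p,&m<1,\\ (d,m,\sigma^2,\kappa),&m=1,\\ (d,m,\sigma^2),&m>1.\end{cases}$$

**Theorem 1 (classification).** On the class of laws with finite fourth moment:

(a) A single estimator consistently recovers the regime and every coordinate of $T(p)$.

(b) Every consistently estimable functional is a function of $T(p)$.

When $m<1$, part (a) needs only $E\xi\log^+\xi<\infty$, and any finitely many estimated probabilities are jointly asymptotically normal at rate $\sqrt n$.

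For example, $p_0$ and $E\xi^4$ are not estimable at criticality. Adding a small multiple of $(1,-4,6,-4,1)$ to a critical law with support $\{0,\dots,4\}$ changes both and preserves $T$.

For two laws put
$$h(z)=\sum_j\Big(\sqrt{p^{*z}(j)}-\sqrt{q^{*z}(j)}\Big)^2,\qquad \mathcal H=\sum_{z\in d(p)\mathbb N}h(z).$$
Contiguity, written $P_n^p\lhd P_n^q$, means that $P_n^q(B_n)\to0$ implies $P_n^p(B_n)\to0$.

**Theorem 2 (exact criterion).** Let $p,q$ be critical, with finite variances and $\operatorname{supp}p\subseteq\operatorname{supp}q$.

(a) If $\mathcal H<\infty$, then $P_n^p\lhd P_n^q$. If $\mathcal H=\infty$, then $\|P_n^p-P_n^q\|_{TV}\to1$.

(b) If the fourth moments are finite, then $\mathcal H<\infty$ if and only if $T(p)=T(q)$.

(c) The exponent four is sharp. For each $\beta<4$ there are such $p,q$ with finite moments of order $\beta$, with $T(p)=T(q)$ and $\mathcal H=\infty$.

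Put $D_k=Z_{k+1}-Z_k$ and
$$A_n=\sum_{k<n}\frac1{Z_k},\qquad \hat\sigma_n^2=\frac1n\sum_{k<n}\frac{D_k^2}{Z_k},\qquad \hat\kappa_n=\frac1{A_n}\sum_{k<n}\frac{D_k^3-3\hat\sigma_n^2Z_kD_k}{Z_k^2}.$$

**Theorem 3 (optimal estimation).** Let $p$ be critical with finite fourth moment.

(a) Under $P_n$, $\hat\sigma_n^2\to\sigma^2$ in probability and
$$\sqrt{\log n}\,(\hat\kappa_n-\kappa)\Rightarrow N(0,3\sigma^8).$$

(b) Suppose $p$ has at least four support points. Choose a finitely supported signed measure $u$ on $\operatorname{supp}p$ with $\sum k^ru_k=0$ for $r=0,1,2$ and $\sum k^3u_k=1$. For small $t$, the law $p^t=p+tu$ is critical, with variance $\sigma^2$ and third central moment $\kappa+t$. Let $L\ge0$ be bounded, continuous, even and nondecreasing on $[0,\infty)$. Then every estimator $\tilde\kappa_n$ satisfies
$$\sup_K\liminf_n\sup_{|t|\le K/\sqrt{\log n}}E_{P_n^{p^t}}L\big(\sqrt{\log n}\,(\tilde\kappa_n-\kappa-t)\big)\ge EL\big(N(0,3\sigma^8)\big),$$
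and $\hat\kappa_n$ attains equality.

### The idea taken from [BHM]

The key idea of [BHM] is to couple the conditioned process with its $Q$-process, apply martingale theory to the latter, and show that the uncoupled final stretch is negligible. There, a spectral gap keeps that stretch to $O(\log n)$ generations.

At criticality there is no gap, and our coupling covers only the first $o(n)$ generations. However, information about $\kappa$ accumulates like $\log n$. The first $n/\log n$ generations therefore carry asymptotically all of it.

## 2. Published results used

Let $a_n=P(Z_n>0)$ and $b_n=a_n/m^n$. Let $S_z$ be a sum of $z$ independent copies of $\xi$, and $X_z=S_z-mz$. Positive constants $c,C$ may change from line to line.

**(F1)** (Kolmogorov, Yaglom; Kesten–Ney–Spitzer 1966.) If $m=1$ and $\sigma^2<\infty$, then $na_n\to2/\sigma^2$, and $a_nZ_n\Rightarrow\mathrm{Exp}(1)$ under $P_n$.

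**(F2)** (Yaglom; Heathcote–Seneta–Vere-Jones 1967.) If $m<1$ and $E\xi\log^+\xi<\infty$, then $b_n\to b>0$. Under $P_n$, $Z_n\Rightarrow Y$, where $Y\ge1$ and $EY=1/b$.

**(F3)** (Gnedenko; Bhattacharya–Ranga Rao, *Normal Approximation and Asymptotic Expansions*, Theorem 22.1.) For $j\in d\mathbb Z$ put $x=(j-mz)/(\sigma\sqrt z)$ and $\delta_z=d/(\sigma\sqrt z)$. Let $\phi$ be the standard normal density and $H_3(x)=x^3-3x$. If $\sigma^2<\infty$, then $p^{*z}(j)=\delta_z(\phi(x)+o(1))$ uniformly in $j$. If $E\xi^4<\infty$, then
$$p^{*z}(j)=\delta_z\Big[\phi(x)\Big(1+\frac{\kappa H_3(x)}{6\sigma^3\sqrt z}\Big)+e_z(x)\Big],\qquad |e_z(x)|\le\frac C{z(1+x^4)}.\tag{1}$$

**(F4)** (Kabanov–Liptser–Shiryaev; Shiryaev, *Probability*, VII.6.) Let $\mu,\mu'$ be laws of countable Markov chains with the same initial state, with $\mu\ll\mu'$ on each $\mathcal F_n$. Let $g(z)$ be the squared Hellinger distance between their transition laws from $z$. If $\sum g(Z_k)<\infty$ $\mu$-a.s., then $\mu\ll\mu'$. If the sum is infinite $\mu$-a.s., then $\mu\perp\mu'$.

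**(F5)** (Hsu–Robbins 1947.) If $\sigma^2<\infty$, then $\sum_zP(|X_z|>\varepsilon z)<\infty$ for every $\varepsilon>0$.

We also use standard martingale inequalities and limit theorems, Le Cam's first and third lemmas, and the Hájek–Le Cam minimax theorem (van der Vaart, *Asymptotic Statistics*, Chapters 6–9).

## 3. Comparison with the $Q$-process

For $m\le1$, let $Q=Q^p$ be the law of the chain on $\mathbb N=\{1,2,\dots\}$ that starts at 1 and has kernel
$$Q(z,j)=\frac{j\,p^{*z}(j)}{mz}.$$
On $\mathcal F_k$ we have $dQ/dP=Z_k/m^k$. We write $E_z^\uparrow$ for expectation over one step from $z$. The symbols $o_Q,O_Q$ refer to $Q$-probability.

**Lemma 1.** Assume the hypotheses of (F1) or (F2).

(a) On $\mathcal F_k$, for $k\le n$, the total variation distance between $P_n$ and $Q$ is at most $1-b_n/b_{n-k}$.

(b) The sequences $P_n$ and $Q|_{\mathcal F_n}$ are mutually contiguous.

*Proof.* By the Markov property,
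$$\frac{dP_n}{dQ}\Big|_{\mathcal F_k}=\frac{m^k\big(1-(1-a_{n-k})^{Z_k}\big)}{a_nZ_k}\le\frac{b_{n-k}}{b_n}.$$
A density bounded by $K$ gives total variation distance at most $1-1/K$. This proves (a).

On $\mathcal F_n$ we have $dQ/dP_n=b_nZ_n$. Under $P_n$ this converges in law to a strictly positive variable of mean one. Le Cam's first lemma gives (b). ∎

The distance in (a) is the probability that the maximal-exit coupling used in [BHM] has separated by time $k$. It tends to zero for $k_n=\lfloor n/\log n\rfloor$ when $m=1$, and for $k_n=n-\lfloor n^{1/4}\rfloor$ when $m<1$. Parts (a) and (b) therefore give the following.

**Transfer principle.** Suppose $V_n$ is $\mathcal F_n$-measurable and differs by $o_Q(1)$ from an $\mathcal F_{k_n}$-measurable variable. If $V_n\Rightarrow V$ under $Q$, then $V_n\Rightarrow V$ under $P_n$.

## 4. Occupation of the critical $Q$-process

In this section $m=1$ and $\sigma^2<\infty$. Green function estimates of the following kind go back to Kesten, Ney and Spitzer. We give a direct proof using a discrete Tanaka formula.

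**Lemma 2.** Let $g:\mathbb N\to[0,\infty)$.

(a) From any initial state, $E_Q\sum_kg(Z_k)\le C\sum_zg(z)$.

(b) If $\sum_{z\in d\mathbb N}g(z)=\infty$, then $\sum_kg(Z_k)=\infty$ $Q$-a.s.

In particular, $Z_n\to\infty$ and $A_n\to\infty$ $Q$-a.s.

*Proof.* Let $G(i,z)=\sum_{k\ge0}P(Z_k=z\mid Z_0=i)$ for $i,z\ge1$. The Green function of $Q$ is $U(i,z)=zG(i,z)/i$.

*Step 1: a bound on blocks.* Put $\psi_j(z)=E|S_z-j|-|z-j|$. This equals $2E(S_z-j)^+$ for $z\le j$ and $2E(j-S_z)^+$ for $z\ge j$. Hence
$$0\le\psi_j(z)\le2E\big(|X_z|-|z-j|\big)^+.$$
Started from $i$, the original process has mean $i$ and dies out, so $E|Z_n-j|\to i+j$. Telescoping gives
$$\sum_zG(i,z)\psi_j(z)=2\min(i,j).\tag{2}$$

Let $J_r=[r^2,(r+1)^2)\cap\mathbb N$. For large $r$ and $z\in J_r$, the central limit theorem gives $\psi_{r^2}(z)\ge2E(-X_z-2\sqrt z)^+\ge cr$. Thus
$$G(i,J_r)\le C\min(i,r^2)/r.\tag{3}$$
The finitely many small $r$ are covered by $G(i,z)\le p_0^{-z}$.

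*Step 2: the upper bound.* Split $S_z$ into two nearly equal independent parts. If $S_z=j$, one part deviates from its mean by at least $|j-z|/2$. Apply Chebyshev's inequality to that part and (F3) to the other. This gives
$$p^{*z}(j)\le Cz^{-1/2}\min\{1,z/(j-z)^2\}.$$
Since $|j-z|\ge\sqrt z\,|\sqrt j-\sqrt z|$, the right side is at most $C/[r(1+(r-s)^2)]$ for $z\in J_r$ and $j\in J_s$. By (3),
$$U(i,j)\le U(j,j)=1+\sum_zG(j,z)p^{*z}(j)\le1+C\sum_r\frac1{1+(r-s)^2}\le C.$$
This proves (a).

*Step 3: the lower bound.* The variables $X_z^2/z$ have mean $\sigma^2$ and converge in law to a variable with that mean. They are therefore uniformly integrable:
$$\omega(K):=\sup_zE[X_z^2/z;\ |X_z|>K\sqrt z]\to0\quad\text{as }K\to\infty.$$
Let $j\ge i$ and let $K$ be a positive integer. We bound three parts of the sum (2).

- For $z<j/2$, we have $\psi_j(z)\le4(z/j)\,\omega(\sqrt j/2)$. By (3), $\sum_{z<j/2}zG(i,z)\le Cij$. This part is at most $Ci\,\omega(\sqrt j/2)$.
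- For $z>2j$, Chernoff's bound for nonnegative variables gives $\psi_j(z)\le2jP(S_z\le z/2)\le ze^{-cz}$. This part is at most $Ci\sum_{z>2j}ze^{-cz}$.
- Consider $j/2\le z\le2j$ with $l\sqrt j\le|z-j|<(l+1)\sqrt j$. By (3), these points have $G(i,\cdot)$-mass at most $Ci/\sqrt j$. By Jensen's inequality they satisfy $\psi_j(z)\le2E(|X_{2j}|-l\sqrt j)^+$. Since $\sum_{l\ge K}(y-l)^+\le y^2\mathbf 1_{y>K}$, all $l\ge K$ together contribute at most $Ci\,\omega(K/2)$.

Choose $K$ and then $j_0$ large, independently of $i$. For $j\ge\max(i,j_0)$ we obtain
$$\sum_{|z-j|<K\sqrt j}G(i,z)\psi_j(z)\ge i.$$
In this range $\psi_j(z)\le C\sqrt j$. If $j\in d\mathbb N$, then also $p^{*z}(j)\ge c/\sqrt j$ by (F3). Hence $G(i,j)\ge\sum_zG(i,z)p^{*z}(j)\ge ci/j$, that is,
$$U(i,j)\ge c\qquad(j\in d\mathbb N,\ j\ge\max(i,j_0)).\tag{4}$$

*Step 4: divergence.* Let $g_N=g\mathbf 1_{d\mathbb N\cap[1,N]}$, $s_N=\sum_zg_N(z)\to\infty$, and $V_N=\sum_kg_N(Z_k)$. From any initial state, (4) gives $E_QV_N\ge cs_N/2$ for large $N$. Part (a) and the Markov property give $E_QV_N^2\le2C^2s_N^2$.

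By the Paley–Zygmund inequality, the event $B=\{\sum g(Z_k)=\infty\}$ has probability at least some $\varepsilon>0$ that does not depend on the initial state. Thus $Q(B\mid\mathcal F_k)\ge\varepsilon$ for every $k$. Lévy's zero–one law gives $Q(B)=1$. ∎

Part (a) of the next lemma is known for processes with immigration (Wei–Winnicki 1989).

**Lemma 3.** (a) $A_n/\log n\to2/\sigma^2$ in $Q$-probability.

(b) Let $\zeta_k=\zeta(Z_k,Z_{k+1})$, where
$$E_z^\uparrow\zeta=0,\qquad zE_z^\uparrow\zeta^2\to v\ge0,\qquad E_z^\uparrow\zeta^4\le Cz^{-2}.$$
Then $(\log n)^{-1/2}\sum_{k<n}\zeta_k\Rightarrow N(0,2v/\sigma^2)$ under both $Q$ and $P_n$. Moreover, $\sup_k|\zeta_k|<\infty$ $Q$-a.s., and both $\sum_{k<n}\zeta_k^2$ and $\sum_{k<n}E^\uparrow_{Z_k}\zeta^2$ equal $(2v/\sigma^2+o_Q(1))\log n$.

*Proof.* (a) For $y\ge-1$,
$$0\le(1+y)\log(1+y)-y\le y^2,\qquad(1+y)\log^2(1+y)\le y^2.$$
Also $(1+y)\log(1+y)-y\sim y^2/2$ at zero. Take $y=X_z/z$ and use uniform integrability. Under $Q$, the increment of $\log Z$ from $z$ then has mean $(\sigma^2/2+o(1))/z$ and second moment at most $\sigma^2/z$.

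The martingale strong law gives $\log Z_n/A_n\to\sigma^2/2$ a.s. Finally, $\log Z_n/\log n\to1$ in $Q$-probability by (F1) and Lemma 1(b).

(b) The predictable variation is $(v+o(1))A_n$ a.s. Lemma 2(a) gives $E_Q\sum_k\zeta_k^4<\infty$. This implies Lyapunov's condition and the a.s. boundedness of $(\zeta_k)$. It also shows that $\sum_{k<n}(\zeta_k^2-E^\uparrow_{Z_k}\zeta^2)$ is an $L^2$-bounded martingale. All assertions under $Q$ now follow from (a) and the martingale central limit theorem.

Since $\log k_n\sim\log n$, the predictable variation accumulated between $k_n$ and $n$ is $o_Q(\log n)$. Lenglart's inequality gives $\sum_{k_n\le k<n}\zeta_k=o_Q(\sqrt{\log n})$, so the transfer principle applies. ∎

## 5. Proof of Theorem 2

**(a)** Put $\tau_p(z)=P(S_z<z/2)+E[S_z/z;\,S_z>2z]$. By symmetry,
$$E[S_z/z;\,S_z>2z]=E[\xi_1;\,S_z>2z]\le E[\xi;\,\xi>z/2]+P(S_{z-1}>3z/2).$$
Finite variance and (F5) therefore give $\sum_z\tau_p(z)<\infty$.

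The squared Hellinger distance between the two $Q$-kernels is
$$h^\uparrow(z)=\sum_j\frac jz\Big(\sqrt{p^{*z}(j)}-\sqrt{q^{*z}(j)}\Big)^2.$$
Splitting at $j=2z$ and at $j=z/2$ respectively gives
$$h^\uparrow\le2h+\tau_p+\tau_q,\qquad h\le2h^\uparrow+\tau_p+\tau_q.$$
Under $Q^p$ we have $Z_k\in d(p)\mathbb N$ for $k\ge1$. By Lemma 2, $\sum h^\uparrow(Z_k)$ is a.s. finite if $\mathcal H<\infty$, and a.s. infinite otherwise. The support assumption gives absolute continuity on each $\mathcal F_n$, so (F4) applies.

In the first case $Q^p\ll Q^q$, and Lemma 1(b) gives
$$P_n^p\lhd Q^p|_{\mathcal F_n}\lhd Q^q|_{\mathcal F_n}\lhd P_n^q.$$
In the second case $Q^p\perp Q^q$. There are then $B_n\in\mathcal F_n$ with $Q^p(B_n)\to1$ and $Q^q(B_n)\to0$. Lemma 1(b) transfers both limits to the conditioned laws.

**(b)** Suppose $T(p)=T(q)$. By (1),
$$|p^{*z}(j)-q^{*z}(j)|\le\frac{C\delta_z}{z(1+x^4)}.$$
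For large $z$ and $|x|\le\sqrt{\log z}$, (1) also gives $p^{*z}(j)\ge c\delta_zz^{-1/2}$. In that range use $(\sqrt a-\sqrt b)^2\le(a-b)^2/a$. Outside it use $(\sqrt a-\sqrt b)^2\le|a-b|$. Summing over $j$ gives
$$h(z)\le Cz^{-3/2}+\frac C{z(\log z)^{3/2}},$$
so $\mathcal H<\infty$.

If $T(p)\ne T(q)$, Theorem 1(a), proved independently below, rules out contiguity. Part (a) then forces $\mathcal H=\infty$.

**(c)** Fix $\alpha\in(\max(3,\beta),4)$. Let $p$ be critical with support $\{0,1,2,3\}$, and let $\nu$ be the law with $\nu_k\propto k^{-\alpha-1}$ for $k\ge4$. By Vandermonde's determinant, some signed measure $\nu'$ on $\{0,1,2,3\}$ has the same moments of orders $0$ to $3$ as $\nu$. For small $\varepsilon>0$, $q=p+\varepsilon(\nu-\nu')$ is a law with finite moment of order $\beta$ and $T(q)=T(p)$.

Put $y=z^{2/\alpha}$, so that $y/\sqrt z\to\infty$. Under $q$ we have $P(\xi>2y+1)\asymp z^{-2}$. Apply Bonferroni's inequality to the $z$ events
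$$\Big\{\xi_i>2y+1,\ \sum_{l\ne i}(\xi_l-1)>-y\Big\}.$$
It gives $P(X_z>y)\ge c/z$ under $q$. Under $p$, Hoeffding's inequality makes the same probability $o(1/z)$. Since $h(z)\ge(\sqrt{q^{*z}(B)}-\sqrt{p^{*z}(B)})^2$ for every set $B$, we get $h(z)\ge c/z$ for large $z$. ∎

## 6. Proof of Theorem 3(a)

Directly from the kernel,
$$E_z^\uparrow D=\sigma^2,\qquad E_z^\uparrow D^2=\sigma^2z+\kappa,\qquad E_z^\uparrow(D^2/z)^{3/2}\le C.$$
The last bound uses $EX_z^4\le Cz^2$. Thus $n(\hat\sigma_n^2-\sigma^2)-\kappa A_n$ is a $Q$-martingale with increments bounded in $L^{3/2}$. By the von Bahr–Esseen inequality, its absolute moment of order $3/2$ is $O(n)$. This, and the martingale strong law for $\sum D_k/Z_k$, give
$$\hat\sigma_n^2-\sigma^2=O_Q(n^{-1/3}),\qquad A_n^{-1}\sum_{k<n}D_k/Z_k\to\sigma^2\quad Q\text{-a.s.}\tag{5}$$

For a step from $z$ with increment $D=\sigma\sqrt z\,x$, define
$$\eta=\frac{D^3-3\sigma^2zD}{z^2}=\frac{\sigma^3H_3(x)}{\sqrt z},\qquad\tilde\eta=\eta\,\mathbf 1_{|x|\le z^{1/10}}.$$
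By (1), the $Q(z,\cdot)$-probability that $\eta\ne\tilde\eta$ is at most $Cz^{-13/10}+\tau_p(z)$. This is summable, so Lemma 2(a) shows that $\eta_k=\tilde\eta_k$ for all large $k$, $Q$-a.s.

We compute $E_z^\uparrow[H_3(x)^r;\,|x|\le z^{1/10}]$ from (1). The weight $j/z=1+\sigma x/\sqrt z$ is bounded on this range. For $r=1,2,4$, the term $e_z$ contributes $O(z^{-1}\log z)$, $O(z^{-7/10})$ and $O(z^{-1/10})$ respectively.

The other terms are Riemann sums of polynomials times $\phi$. By Poisson summation and Gaussian decay, they equal the corresponding integrals over $\mathbb R$ up to $O(1/z)$. Since $\int H_3\phi=\int xH_3\phi=0$ and $\int H_3^2\phi=6$, we obtain
$$E_z^\uparrow\tilde\eta=\frac\kappa z+O(z^{-5/4}),\qquad zE_z^\uparrow\tilde\eta^2\to6\sigma^6,\qquad E_z^\uparrow\tilde\eta^4\le Cz^{-2}.$$

So $\zeta=\tilde\eta-E_z^\uparrow\tilde\eta$ satisfies Lemma 3(b) with $v=6\sigma^6$. Lemma 2(a) gives $\sum Z_k^{-5/4}<\infty$ a.s., and hence
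$$\sum_{k<n}\eta_k=\kappa A_n+\sum_{k<n}\zeta_k+O_Q(1).$$
Combining this with (5) and Lemma 3(a),
$$\sqrt{\log n}\,(\hat\kappa_n-\kappa)=\frac{\sigma^2}{2\sqrt{\log n}}\sum_{k<n}\zeta_k+o_Q(1).\tag{6}$$
By Lemma 1(b), the remainder and $\hat\sigma_n^2-\sigma^2$ also vanish in $P_n$-probability. Lemma 3(b) gives a centred normal limit with variance $(\sigma^4/4)\cdot12\sigma^4=3\sigma^8$. ∎

## 7. Proof of Theorem 3(b)

Fix $t_0>0$ such that $p^t$ is a law with the same support as $p$ for all $|t|\le t_0$. Write $f_t=(p^t)^{*z}$.

**Lemma 4.** For $r=1,2$, uniformly in $|t|\le t_0$,
$$\|\partial_t^rf_t/f_t\|_{L^8(f_t)}\le Cz^{-r/2}.$$

*Proof.* Choose a finite $F\subseteq\operatorname{supp}p$ that contains $0$ and $\operatorname{supp}u$ and has gcd $d$. Let $\rho_t$ be $p^t$ conditioned on $F$. Neither $p^t(F)$ nor the mean $\mu$ of $\rho_t$ depends on $t$. For $N\ge r$,
$$\partial_t^r\rho_t^{*N}=\frac{N!}{(N-r)!\,p(F)^r}\;u^{*r}*\rho_t^{*(N-r)},$$
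and the derivative vanishes for $N<r$. Since $|u|\le C\rho_t$, the ratio $R_N=\partial_t^r\rho_t^{*N}/\rho_t^{*N}$ satisfies $|R_N|\le CN^r$.

Let $N$ be large, and let $j\in d\mathbb Z$ satisfy $|j/N-\mu|\le\varepsilon$ for a small fixed $\varepsilon$. Tilt $\rho_t$ by $e^{\lambda k}$ so that its mean becomes $j/N$. Then $|\lambda|\le C|j/N-\mu|$.

The tilted laws lie in a compact family with common support $F$. Their characteristic functions are therefore bounded in modulus by $e^{-cy^2}$ on $|y|\le\pi/d$, and the local limit theorem holds uniformly over them. With $M(\lambda)=\sum_k\rho_t(k)e^{\lambda k}$, this gives
$$\rho_t^{*N}(j)\ge cN^{-1/2}M(\lambda)^Ne^{-\lambda j}.$$
Since $\sum_ku_ke^{wk}=w^3/6+O(w^4)$, Fourier inversion gives
$$|\partial_t^r\rho_t^{*N}(j)|\le CN^rM(\lambda)^Ne^{-\lambda j}\int_{\mathbb R}(|\lambda|+|y|)^{3r}e^{-cNy^2}\,dy.$$
Consequently
$$|R_N(j)|\le CN^{-r/2}\big(1+|j-N\mu|/\sqrt N\big)^{3r}.$$
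The remaining $j$ have total probability at most $2e^{-cN}$. Together with $|R_N|\le CN^r$, this yields $\|R_N\|_8\le C(1+N)^{-r/2}$ for all $N$.

Now take $z$ offspring variables with law $p^t$. Let $N\sim\mathrm{Bin}(z,p(F))$ count those in $F$, and let $S'$ be their sum. Given $N$, the law of the other variables does not depend on $t$. Hence
$$(\partial_t^rf_t/f_t)(S_z)=E[R_N(S')\mid S_z].$$
Jensen's inequality and $E(1+N)^{-4r}\le Cz^{-4r}$ finish the proof. ∎

**The score.** Since $E(S_z/z)^2\le1+\sigma^2$, Cauchy–Schwarz gives the bounds of Lemma 4 also in $L^4(Q^{p^t}(z,\cdot))$. Put
$$\ell(z,j)=\frac{\partial_tf_t(j)|_{t=0}}{f_0(j)}=\frac{z\,(u*p^{*(z-1)})(j)}{p^{*z}(j)}.$$
Then $E_z^\uparrow\ell^4\le Cz^{-2}$. Also $E_z^\uparrow\ell=0$, because $\sum u_k=\sum ku_k=0$.

Apply Fourier inversion to the numerator and substitute $y=w/(\sigma\sqrt z)$. The characteristic function of $p$ is bounded in modulus by $e^{-cy^2}$ on $|y|\le\pi/d$. Dominated convergence therefore gives, uniformly in $j\in d\mathbb Z$,
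$$\frac{z^{3/2}}{\delta_z}(u*p^{*(z-1)})(j)=\frac1{2\pi}\int\frac{(iw)^3}{6\sigma^3}e^{-w^2/2-iwx}\,dw+o(1)=\frac{H_3(x)\phi(x)}{6\sigma^3}+o(1).$$
By (F3), uniformly for bounded $x$,
$$\sqrt z\,\ell=\frac{H_3(x)}{6\sigma^3}+o(1).\tag{7}$$

Under $Q(z,\cdot)$ we have $x\Rightarrow N(0,1)$, because $S_z/z\to1$ in $L^1$. With the fourth-moment bound on $\ell$, this gives $zE_z^\uparrow\ell^2\to1/(6\sigma^6)$. By Lemma 3(b), under $P_n$,
$$\Delta_n:=\frac1{\sqrt{\log n}}\sum_{k<n}\ell_k\Rightarrow N(0,I),\qquad I=\frac1{3\sigma^8}.$$

**The likelihood ratio.** Let $t=s_n/\sqrt{\log n}$ with $s_n\to s$, and put $W=2(\sqrt{f_t/f_0}-1)$. We have
$$\partial_t^2\sqrt{f_t}=\sqrt{f_t}\Big[\frac{\partial_t^2f_t}{2f_t}-\frac14\Big(\frac{\partial_tf_t}{f_t}\Big)^2\Big].$$
Taylor's formula in $\ell^2$ with weights $j/z$, together with the $L^4$ bounds above, gives $E_z^\uparrow(W-t\ell)^2\le Ct^4z^{-2}$. By Lemma 2(a),
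$$E_Q\sum_k(W_k-t\ell_k)^2\le Ct^4\to0.$$
Combining this with Lemma 3(b) gives three facts in $Q$-probability:

- $\max_{k<n}|W_k|\to0$;
- $\sum_{k<n}W_k^2$ and $\sum_{k<n}E_{Z_k}^\uparrow W^2$ both tend to $s^2I$;
- $\sum_{k<n}(W_k-E_{Z_k}^\uparrow W)=s\Delta_n+o_Q(1)$.

The identity $E_z^\uparrow(1+W/2)^2=1$ gives $E_z^\uparrow W=-\frac14E_z^\uparrow W^2$. Expanding the logarithm,
$$\Lambda_n:=\sum_{k<n}2\log(1+W_k/2)=s\Delta_n-\tfrac12s^2I+o_Q(1).$$

The conditioned log-likelihood ratio is $\Lambda_n+\log(a_n(p)/a_n(p^t))$. Uniformly in $|t|\le t_0$, we have $a_n\to0$ by Dini's theorem, and $a_{n+1}=a_n-\sigma^2a_n^2/2+O(a_n^3)$ by Taylor's formula. Hence $1/a_{n+1}-1/a_n\to\sigma^2/2$ and $na_n\to2/\sigma^2$ uniformly, so the extra logarithm tends to zero. By Lemma 1(b),
$$\log\frac{dP_n^{p^t}}{dP_n^p}=s\Delta_n-\tfrac12s^2I+o_{P_n}(1).$$
This is local asymptotic normality with information $I$. The Hájek–Le Cam theorem gives the stated lower bound.

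**Attainment.** By (7) and the fourth-moment bounds, $\frac12\sigma^2\zeta-I^{-1}\ell$ satisfies Lemma 3(b) with $v=0$. Thus (6) becomes
$$\sqrt{\log n}\,(\hat\kappa_n-\kappa)=I^{-1}\Delta_n+o_{P_n}(1).$$
Le Cam's third lemma gives $\sqrt{\log n}\,(\hat\kappa_n-\kappa-t)\Rightarrow N(0,I^{-1})$ under $P_n^{p^t}$. This holds for every convergent sequence $s_n$, so the risks converge uniformly on $|s|\le K$. ∎

## 8. Proof of Theorem 1

### (a) Estimating $T$

**The regime.** Declare $m<1$ if $Z_n\le\sqrt n$, declare $m>1$ if $Z_n>n^2$, and declare $m=1$ otherwise. This is consistent by (F1), (F2) and the Kesten–Stigum theorem.

**The subcritical case.** Let $z_1$ be the smallest positive point of $\operatorname{supp}p$. Because $p_0>0$, every positive support point can be reached from every state in one step. The states reachable from 1 in at least one step therefore form a closed irreducible class for $Q$, with minimum $z_1$.

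Some support point $k$ is at least 2, and $2k$ is reachable from $k$. So the class has a second smallest element $z_2$. The class is positive recurrent, since by (F2) the probability $Q(Z_n=j)=b_njP_n(Z_n=j)$ has a positive limit for some $j$.

Let $f$ be the generating function of $p$. Then $\sum_jQ(z,j)s^j=sf'(s)f(s)^{z-1}/m$, so
$$f(s)=\left(\frac{\sum_{j\ge z_1}Q(z_2,j)s^{j-z_1}}{\sum_{j\ge z_1}Q(z_1,j)s^{j-z_1}}\right)^{1/(z_2-z_1)}.\tag{8}$$
Both series have positive constant terms. Each $p_k$ is therefore a smooth function of finitely many entries of these two rows.

Estimate $z_1,z_2$ by the two smallest distinct values among $Z_1,\dots,Z_{n-1}$. Substitute empirical transition frequencies into (8), read as a formal power series, and return zero if it is undefined.

Under $Q$, the two states are eventually identified correctly. The ergodic theorem and the martingale central limit theorem make any finitely many of the frequencies jointly asymptotically normal at rate $\sqrt n$. Deleting the last $\lfloor n^{1/4}\rfloor$ transitions changes them by $O_Q(n^{-3/4})$. The transfer principle and the delta method give consistency and asymptotic normality under $P_n$. Only the hypotheses of (F2) were used.

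**The span when $m\ge1$.** Use $\hat d_n=\gcd(Z_1,\dots,Z_n)$. For each prime $r$, the variable $\xi$ is nonconstant modulo $rd$. Two fixed support points are incongruent modulo $rd$ for all but finitely many $r$. Hence
$$\gamma:=\sup_{r\text{ prime}}\max_aP(\xi\equiv a\bmod rd)<1.$$
Conditioning on all but one summand gives $P(rd\text{ divides }S_z)\le\gamma$ for every $z\ge1$. A union bound over the primes dividing $Z_1/d$ yields
$$P_n(\hat d_n\ne d)\le m\gamma^{n-1}/a_n\to0.$$

**The moments when $m\ge1$.** For $m=1$, use Theorem 3(a). For $m>1$, the classical estimators
$$\hat m_n=\frac{Z_n}{Z_{n-1}},\qquad \frac1n\sum_{k<n}\frac{(Z_{k+1}-\hat m_nZ_k)^2}{Z_k}$$
are consistent for $m$ and $\sigma^2$ on the survival event (Heyde 1974). They are also consistent under $P_n$, because the events $\{Z_n>0\}$ decrease to that event, which has positive probability.

### (b) Nothing else is estimable

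Suppose $T(p)=T(q)$ and $\hat\theta_n$ is consistent for $\theta$. If $m<1$, then $p=q$. Otherwise put $\bar p=(p+q)/2$. This law has the same value of $T$, and its support contains the supports of $p$ and $q$. We claim that $P_n^p\lhd P_n^{\bar p}$.

For $m=1$, this is Theorem 2.

For $m>1$, we follow Lockhart's idea. By (1), the squared Hellinger distance between $p^{*z}$ and $\bar p^{*z}$ is $O(z^{-1/2})$, and it vanishes at $z=0$. Almost surely the process either dies out or grows geometrically, so (F4) gives $P^p\ll P^{\bar p}$. The survival probabilities are bounded below, and the claim follows.

Consistency at $\bar p$ and contiguity imply $\hat\theta_n\to\theta(\bar p)$ in $P_n^p$-probability. Consistency at $p$ then forces $\theta(p)=\theta(\bar p)$. In the same way $\theta(q)=\theta(\bar p)$. Hence $\theta$ is a function of $T$. ∎
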